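\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\frenchspacing
\title{A short proof of the $p$-adic analytic subgroup theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $p$-adic analytic subgroup theorem for all
commutative algebraic groups. It does not use the multiplicity estimates of
W\"ustholz and Philippon. We reduce to a hyperplane to which no algebraic
curve is everywhere tangent, and there the required estimate follows from a
dimension count. One determinant then finishes the proof.
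\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short, self-contained proof of the
$p$-adic version of W\"ustholz's analytic subgroup theorem \cite{Wu2}.

The theorem concerns an algebraic point of a commutative algebraic group whose
$p$-adic logarithm lies in a subspace $V$ of the Lie algebra defined over
$\Qbar$. It says that the point belongs to an algebraic subgroup with Lie
algebra inside $V$. Section~\ref{sec:main} contains the exact formulation. For
applications to rational points on curves and to Heegner points see
\cite{Ma,Do,BSW}.

Proofs were given by Matev \cite{Ma} and independently by Fuchs and Pham
\cite{FP}, who trace the statement back to a remark of Bertrand
\cite[p.~37]{Be}. These are the two proofs known to us, and both follow
W\"ustholz. They reduce to a semistable pair, construct an auxiliary
polynomial by Siegel's lemma, and extrapolate by a Schwarz lemma, using a
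quadratic bound for the heights of the multiples of a point. They conclude by
quoting a multiplicity estimate on group varieties \cite{Wu1,Ph}. That
estimate is the deepest ingredient, and its proof, also in the geometric form
of \cite{Na}, is a paper in its own right.

We reduce instead to the case where $V$ is a hyperplane containing no non-zero
algebraic Lie subalgebra (Section~\ref{sec:reduction}). Every algebraic curve
is then transversal to $V$ at some point. If a polynomial vanishes to high
order in the directions of $V$ all along a curve, it therefore vanishes to
high order in \emph{all} directions at that point, and its degree forbids
this. So the points of high order along $V$ are finite in number, and they can
be counted by linear algebra. This observation is the main simplification. It
gives the multiplicity estimate in less than a page, with no intersection
theory and no compactification of the group law
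(Sections~\ref{sec:prelim} and~\ref{sec:diff}). In Sections~\ref{sec:proof}
and~\ref{sec:props} we compare two bounds for one determinant. Semistability,
Siegel's lemma, extrapolation and the quadratic height bound are not needed.
Beyond the basic properties of algebraic groups and their logarithms, we use
only generic smoothness, the Nullstellensatz, the order of growth of a Hilbert
function and the product formula.

Several of the devices below are well known. Hyperplanes are the usual setting
for linear forms in logarithms, as in \cite{PW}. Lemma~\ref{lem:curve} is
classical; see \cite{Ax} for much more general results. Ideals generated by
derivatives are standard in multiplicity estimates \cite{BM,Wu1,Ph}, and our
count is the Hilbert--Samuel form of B\'ezout's inequality. In the range where
we apply it, Theorem~\ref{thm:mult} also follows from \cite{Ph}; what we offer
is its short proof. Interpolation determinants are due to Laurent \cite{La},
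and Waldschmidt \cite[Chapter~10]{Wa} uses them to prove Baker's theorem.
Clearing the denominator of an addition law before differentiating is the
Baker--Coates--Anderson trick, which is also used in \cite{Ma,FP}.

\section{Notation and Main Result}\label{sec:main}
Let $M\supseteq\Qbar$ be a field which is complete for an ultrametric absolute
value, and let $\cO$ be its valuation ring. Let $G$ be a commutative algebraic
group over $\Qbar$, not necessarily connected. We write its law additively,
its identity as $e$, and its tangent space at $e$ as $t_G$. Subgroups and
curves are always defined over $\Qbar$.

Denote by $G(M)^*$ the group of points of $G(M)$ which have a positive
multiple in every neighbourhood of $e$. The logarithm is a homomorphism
$\log:G(M)^*\to t_G\otimes M$ which commutes with homomorphisms of algebraic
groups. On every small enough open subgroup it is inverted by the exponential
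map $\exp$, which is analytic near $0$, and such subgroups form a basis of
neighbourhoods of $e$ \cite[III, \S7]{Bo}.

\begin{thm}\label{thm:main}
Let $V\subseteq t_G$ be a $\Qbar$-linear subspace, and let
$\gamma\in G(\Qbar)\cap G(M)^*$ satisfy $\log\gamma\in V\otimes M$. Then
$\gamma\in B(\Qbar)$ for some algebraic subgroup $B\subseteq G$ with
$t_B\subseteq V$.
\end{thm}

\begin{rem}
A torsion point generates a finite group, which serves as $B$. If the absolute
value is trivial on $\Qbar$, then $G(\Qbar)$ is discrete and $\gamma$ has to
be torsion. We may therefore suppose that the absolute value is $p$-adic on
$\bQ$, and we normalise it by $\abs{p}=1/p$.
\end{rem}

\section{Reduction to the case of a hyperplane}\label{sec:reduction}
Call a hyperplane $V\subset t_G$ \term{irrational} if $t_H\not\subseteq V$ for
every algebraic subgroup $H\subseteq G$ of positive dimension.

\begin{thm}\label{thm:hyp}
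Let $V\subset t_G$ be an irrational hyperplane. If
$\gamma\in G(\Qbar)\cap G(M)^*$ and $\log\gamma\in V\otimes M$, then $\gamma$
is a torsion point.
\end{thm}

\begin{lemma}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:hyp}.
\end{lemma}
\begin{proof}
If $V=t_G$, take $B=G$. Otherwise $V$ is a finite intersection of hyperplanes
$V_i$. If $B_i$ has the required properties for $V_i$, then $\bigcap B_i$ has
them for $V$. So let $V$ be a hyperplane.

Choose an algebraic subgroup $H$ of largest dimension with $t_H\subseteq V$,
and let $\pi:G\to G/H$ be the quotient map. The hyperplane $\pi_*V=V/t_H$ is
irrational, since the preimage of an offending subgroup would contradict the
choice of $H$. As $\log\pi(\gamma)=\pi_*\log\gamma$, Theorem~\ref{thm:hyp}
shows that $\pi(\gamma)$ generates a finite group. The preimage $B$ of this
group contains $\gamma$, and $t_B=t_H\subseteq V$.
\end{proof}

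\section{Preliminaries}\label{sec:prelim}
For the rest of the paper $V$ is an irrational hyperplane, and we suppose that
$\gamma$ is a counterexample to Theorem~\ref{thm:hyp}. Every positive multiple
of $\gamma$ is then a counterexample too. Put $n=\dim G$ and $d=\dim V=n-1$.
The letter $c$ stands for positive constants, not always the same, which
depend only on $G$, $V$, $M$, $\gamma$ and the choices of coordinates,
formulas and bases made below.

Choose an irreducible affine open neighbourhood $U$ of $e$, and generators
$x=(x_1,\dots,x_N)$ of its coordinate ring $R$ over $\Qbar$, such that
$x(e)=0$ and $dx_1,\dots,dx_n$ form a basis of the cotangent space at every
point of $U$. To do so, start with local parameters $x_1,\dots,x_n$ at $e$,
shrink $U$, and add further generators. Let $R_k\subset R$ be the space of
polynomials in $x$ of degree at most $k$. Since $\dim U=n$, we have
\begin{equation}\label{eq:hilbert}
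\dim R_k\leq ck^n\qquad(k\geq1).
\end{equation}

The functions $x_i(\alpha+\beta)$ are regular at $(e,e)$. Hence there are
polynomials $E_0,\dots,E_N$ in $X=(X_1,\dots,X_N)$ and $Y=(Y_1,\dots,Y_N)$,
with algebraic integer coefficients, such that
\begin{equation}\label{eq:add}
x_i(\alpha+\beta)=\frac{E_i(x(\alpha),x(\beta))}{E_0(x(\alpha),x(\beta))}
\qquad(1\leq i\leq N)
\end{equation}
on a Zariski open neighbourhood $U'\subseteq U\times U$ of $(e,e)$ where the
denominator has no zero. Take an open subgroup $W\subset G(M)$ on which $\exp$
inverts $\log$, and such that $W\times W\subset U'(M)$. Passing to a multiple,
we assume that $\gamma\in W$. Since $\gamma\neq e$, we get $\log\gamma\neq0$,
and so $d\geq1$.

Let $h$ denote the absolute logarithmic Weil height. For $\alpha\in U(\Qbar)$
we write $h(\alpha)=h(1:x_1(\alpha):\dots:x_N(\alpha))$.

\begin{lemma}\label{lem:height}
There is an integer $\kappa\geq1$ such that $h(s\gamma)\leq cs^\kappa$ for all
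integers $s\geq1$.
\end{lemma}
\begin{proof}
By \eqref{eq:add}, $h(\alpha+\beta)\leq c(1+h(\alpha)+h(\beta))$ for all
multiples $\alpha,\beta$ of $\gamma$. Thus
$1+\max_{0\leq s\leq2^k}h(s\gamma)$ grows by at most a constant factor when
$k$ increases by $1$. Choose $\kappa$ so that $2^\kappa$ exceeds this factor.
\end{proof}

\section{Differentiation}\label{sec:diff}
We regard the vectors of $t_G$ as invariant derivations. They commute with one
another and preserve $R$. Fix a basis $\Delta_1,\dots,\Delta_n$ of $t_G$ whose
first $d$ members span $V$, and write
\[
\Delta_ix_j=F_{ij}(x)
\]
with polynomials $F_{ij}$. After multiplying the $\Delta_i$ by a positive
integer, we may assume that the $F_{ij}$ have algebraic integer coefficients.
The $\Delta_i$ then preserve the ring $\cO[x]\subset R\otimes M$. Fix a number
field $K$ containing $x(\gamma)$ and the coefficients of all $E_i$ and
$F_{ij}$, and let $b\geq1$ be an integer bounding the degrees of these
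polynomials. By \eqref{eq:add}, $x(s\gamma)\in K^N$ for all $s\geq0$.

Let $\bN=\{0,1,\dots\}$. For $t$ in $\bN^d$ or $\bN^n$ we use the multi-index
notation $\Delta^t$, $z^t$, $t!$, $\abs{t}$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
g\bigl(\alpha+\exp(z_1\Delta_1+\dots+z_n\Delta_n)\bigr)
=\sum_{t\in\bN^n}\Delta^tg(\alpha)\frac{z^t}{t!}
\end{equation}
for $g\in R$, $\alpha\in U(M)$ and small $z\in M^n$. We say that $g$ has
\term{order at least $T$ along $V$} at $\alpha$ if $\Delta^tg(\alpha)=0$ for
all $t\in\bN^d$ with $\abs{t}<T$.

\begin{lemma}\label{lem:series}
After $\gamma$ is replaced by a positive multiple, there is a non-zero
$\partial\in\cO\Delta_1+\dots+\cO\Delta_d$ such that
\[
g(s\gamma)=\sum_{k\geq0}\frac{(p^2s)^k}{k!}\,\partial^kg(e)
\qquad(g\in\cO[x],\ s\in\bN).
\]
The $k$-th term lies in $p^k\cO$. In particular $g(s\gamma)\in\cO$.
\end{lemma}
\begin{proof}
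Put $\partial=p^{-2}\log\gamma\in V\otimes M$. By \eqref{eq:taylor},
\[
g\bigl(\exp(z\log\gamma)\bigr)
=\sum_{k\geq0}\frac{(p^2z)^k}{k!}\,\partial^kg(e)
\]
for $g=x_1,\dots,x_N$ and small $z\in M$. Replace $\gamma$ by $p^j\gamma$ with
$j$ large. Then these identities hold for $\abs{z}\leq1$, and the coordinates
of $\partial$ lie in $\cO$. By Leibniz's rule the identities extend to all
$g\in\cO[x]$, and we put $z=s$. Finally, $p^k/k!\in\cO$, and
$\partial^kg(e)\in\cO$ because $\partial^kg\in\cO[x]$ and $x(e)=0$.
\end{proof}

We make this replacement once and for all. The next two statements do not
involve $\gamma$.

\begin{lemma}\label{lem:curve}
Every irreducible curve $C\subset G$ has a smooth algebraic point at which the
tangent line, translated to $e$, is not contained in $V$.
\end{lemma}
\begin{proof}
Suppose not. Remove the singular points of $C$, and translate it so that
$e\in C$. The Zariski closures of $C$, $C+C$, $C+C+C,\dots$ are irreducible
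and increasing, so they are eventually equal to one variety $H$, and
$H+H\subseteq H$. For $\alpha\in H$ we get $\alpha+H=H$ by comparing
dimensions. So $H$ is an algebraic subgroup of positive dimension.

For large $m$ the sum map $C^m\to H$ is dominant. In characteristic zero its
differential is then surjective at some point. The image of this differential,
translated to $e$, is a sum of translated tangent lines of $C$. Hence
$t_H\subseteq V$, which is impossible because $V$ is irrational.
\end{proof}

\begin{thm}[Multiplicity estimate]\label{thm:mult}
There is a constant $c_0$ with the following property. Let $D,T,S$ be positive
integers, and let $P\in\Qbar[X_1,\dots,X_n]$ be non-zero of degree at most
$D$. If $f=P(x_1,\dots,x_n)$ has order at least $D+T$ along $V$ at $S$
distinct points of $U(\Qbar)$, then
\[
ST^d\leq c_0D^n.
\]
\end{thm}
\begin{proof}
Let $I\subseteq R$ be the ideal generated by the $\Delta^tf$ with $t\in\bN^d$
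and $\abs{t}\leq D$. Each $\Delta_i$ maps $R_k$ into $R_{k+b}$, so these
generators lie in $R_{D'}$, where $D'=(b+1)D$.

\emph{Step 1: the zero set of $I$ is finite.} Otherwise it contains an
irreducible curve $C$. Take $\alpha\in C$ as in Lemma~\ref{lem:curve}, and a
local analytic parametrisation $\varphi$ of $C(M)$ with $\varphi(0)=\alpha$
and $\varphi'(0)\neq0$. Since $V$ is a hyperplane, the map
\[
(z_1,\dots,z_d,y)\longmapsto\varphi(y)+\exp(z_1\Delta_1+\dots+z_d\Delta_d)
\]
has invertible differential at $0$, so it defines local coordinates at
$\alpha$. In these coordinates $f$ is the series
$\sum_{t\in\bN^d}\Delta^tf(\varphi(y))z^t/t!$, whose terms with
$\abs{t}\leq D$ vanish identically. So $f$ has multiplicity greater than $D$
at $\alpha$ in the ordinary sense. But $x_i-x_i(\alpha)$, $1\leq i\leq n$, are
also local coordinates at $\alpha$, and in them $f$ is a non-zero polynomial
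of degree at most $D$. This is a contradiction.

\emph{Step 2: an upper bound for $\dim R/I^m$.} By Step 1 and the
Nullstellensatz, $R/I$ is a finite-dimensional vector space, so $R=R_a+I$ for
some $a\geq1$. We claim that $R=R_{a+mD'}+I^m$ for all $m\geq1$. Indeed, if
this holds for $m$ and $g$ runs over the generators of $I$, then
\[
R=R_a+\sum_g g\,(R_{a+mD'}+I^m)\subseteq R_{a+(m+1)D'}+I^{m+1}.
\]
So \eqref{eq:hilbert} gives $\dim R/I^m\leq c(a+mD')^n$.

\emph{Step 3: a lower bound for $\dim R/I^m$.} Give $z_1,\dots,z_d$ weight $1$
and $z_n$ weight $T$. At each of the $S$ points, the generators of $I$ have
order at least $T$ along $V$. This means that their series \eqref{eq:taylor}
contain only monomials of weight at least $T$. The series of an element of
$I^m$ therefore contains only monomials of weight at least $mT$.

On the other hand, $z_1,\dots,z_n$ are local coordinates at each point. By the
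Chinese remainder theorem, any finite set of Taylor coefficients of an element
of $R$ at the $S$ points can be prescribed freely in $\Qbar$. The number of
monomials of weight less than $mT$ is at least the volume $(mT)^dm/n!$ of the
real simplex $t_i\geq0$, $t_1+\dots+t_d+Tt_n<mT$, as one sees by rounding the
coordinates down. Together with Step 2 this gives
\[
\frac{ST^dm^n}{n!}\leq\dim R/I^m\leq c(a+mD')^n.
\]
Divide by $m^n$ and let $m\to\infty$. We obtain $ST^d\leq n!\,c\,(b+1)^nD^n$,
where $c$ is the constant in \eqref{eq:hilbert}.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:proof}
Let $D,T,S,q\geq2$ be integers with $D\leq T$. Let $f_1,\dots,f_L$ be the
monomials of degree at most $D$ in $x_1,\dots,x_n$, so that
\[
D^n/n!\leq L=\binom{D+n}{n}\leq(2T)^n.
\]
Put $\varepsilon_s=E_0(x(s\gamma),x)$. By Lemma~\ref{lem:series} this function
lies in $\cO[x]$, and $\varepsilon_s(e)\neq0$ because $(s\gamma,e)\in U'$.
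Consider the two matrices
\[
A=\bigl(\Delta^tf_j(s\gamma)\bigr),\qquad
\tilde A=\Bigl(\Delta^t\bigl[\varepsilon_s^D\,f_j(s\gamma+\cdot\,)\bigr](e)\Bigr).
\]
Their columns are indexed by $1\leq j\leq L$. Their rows are indexed by the
pairs $(s,t)$ with $1\leq s\leq S$, $t\in\bN^d$ and $\abs{t}<2T$, listed in
order of increasing $\abs{t}$. Leibniz's rule and the invariance of the
$\Delta_i$ give
\begin{equation}\label{eq:leibniz}
\tilde A=\Lambda A,
\end{equation}
where $\Lambda$ is a square triangular matrix over $\cO$ with the non-zero
diagonal entries $\varepsilon_s(e)^D$.

By a \term{minor} we mean the determinant formed by $L$ rows of $\tilde A$.
We need three facts about minors, which are proved in
Section~\ref{sec:props}.

\begin{prop}[Non-vanishing]\label{prop:rank}
If $ST^d>c_0D^n$, then there is a non-zero minor.
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
If $L\geq(q+2)(2T)^d$, then every minor $\delta$ satisfies
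\[
\abs{\delta}\leq p^{-qTL/2}.
\]
\end{prop}

\begin{prop}[Lower bound]\label{prop:lower}
Every non-zero minor $\delta$ satisfies
\[
\log\abs{\delta}\geq-cL\,(T\log T+DS^\kappa).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $q$ be large, and put
\[
S=q^3,\qquad D=q^2S^{\kappa d},\qquad T=DS^\kappa.
\]
Then $D^n=q^2T^d$, so that $ST^d=qD^n$ and $L\geq q^2T^d/n!$. The hypotheses
of Propositions~\ref{prop:rank} and~\ref{prop:upper} therefore hold. Apply
both bounds to a non-zero minor and divide by $LT$. Since $T$ is a fixed power
of $q$, we get
\[
\tfrac12\,q\log p\leq c(\log T+1)\leq c\log q.
\]
This is false for large $q$, so no counterexample $\gamma$ exists.
\end{proof}

\section{Proofs of the three propositions}\label{sec:props}
\subsection{Non-vanishing}
\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Suppose that the columns of $A$ are linearly dependent over $\Qbar$. Then a
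non-trivial combination of the $f_j$ has order at least $2T\geq D+T$ along $V$
at $\gamma,2\gamma,\dots,S\gamma$. These points are distinct because $\gamma$
is not torsion, so Theorem~\ref{thm:mult} is contradicted. Hence $A$ has rank
$L$, and by \eqref{eq:leibniz} so does $\tilde A$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We show that $A$ is congruent modulo $p^{qT}$ to a matrix of rank at most
$L/2$. Apply Lemma~\ref{lem:series} to $g=\Delta^tf_j$ and truncate the
series. This gives $A=A_0+p^{qT}A_1$, where $A_0$ and $A_1$ are matrices over
$\cO$, and each row of $A_0$ is a linear combination of the vectors
\[
\bigl(\partial^k\Delta^tf_j(e)\bigr)_{1\leq j\leq L},
\qquad k<qT,\quad t\in\bN^d,\quad\abs{t}<2T.
\]
Since $\partial$ is a non-zero vector of $V\otimes M$, it is part of a basis
$\partial,\partial_2,\dots,\partial_d$ of that space. Each of the operators
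$\partial^k\Delta^t$ above is then a linear combination of the operators
\[
\partial^{k_1}\partial_2^{k_2}\cdots\partial_d^{k_d},
\qquad k_1<(q+2)T,\quad k_2,\dots,k_d<2T.
\]
So the rank of $A_0$ is at most $(q+2)T(2T)^{d-1}\leq L/2$.

By \eqref{eq:leibniz}, $\tilde A=\Lambda A_0+p^{qT}\Lambda A_1$. Expand
$\delta$ by linearity in each row. A term with more than $L/2$ rows from
$\Lambda A_0$ is zero. Every other term has entries in $\cO$ and at least
$L/2$ rows divisible by $p^{qT}$. The ultrametric inequality now gives the
bound.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\cO_K$ be the ring of integers of $K$. The \term{length} of a polynomial
over $K$ is the sum of the moduli of its coefficients, maximised over the
complex embeddings of $K$. For
$f_j=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ put
\[
Q_j=E_0^{D-\abs{\lambda}}E_1^{\lambda_1}\cdots E_n^{\lambda_n}\in\cO_K[X,Y].
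\]
This polynomial has degree at most $bD$ and length at most $c^D$. By
\eqref{eq:add}, for $\beta$ near $e$,
\[
\varepsilon_s(\beta)^Df_j(s\gamma+\beta)=Q_j(x(s\gamma),x(\beta)).
\]
Applying $\Delta_i$ in the variable $\beta$ amounts to applying
$\sum_lF_{il}(Y)\,\partial/\partial Y_l$ to the polynomial. This does not
raise the degree in $X$. It raises the degree in $Y$ by at most $b$, and it
multiplies the length by at most $c$ times the degree in $Y$. We do this fewer
than $2T$ times and then put $Y=0$. Each entry in row $(s,t)$ of $\tilde A$ is
thus the value at $x(s\gamma)$ of a polynomial over $\cO_K$ of degree at most
$bD$ and length at most $c^D(cT)^{2T}\leq T^{cT}$.

In particular $\delta\in K$. For a place $w$ of $K$, let $\abs{\cdot}_w$
extend the usual or an $\ell$-adic absolute value of $\bQ$. Expanding the
determinant gives
\[
\max(1,\abs{\delta}_w)\leq C_w\prod_{(s,t)}
\max\bigl(1,\abs{x_1(s\gamma)}_w,\dots,\abs{x_N(s\gamma)}_w\bigr)^{bD}.
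\]
Here the product runs over the $L$ rows of $\delta$, and $C_w$ is $1$ for
finite $w$ and $L!\,T^{cTL}$ for infinite $w$. Take logarithms and sum over
$w$ with the weights $[K_w:\bQ_w]/[K:\bQ]$. Using $L\leq(2T)^n$ and
Lemma~\ref{lem:height}, we find
\[
h(\delta)\leq L\log L+cLT\log T+bD\sum_{(s,t)}h(s\gamma)
\leq cL\,(T\log T+DS^\kappa).
\]
Since $\delta\neq0$, the product formula gives Liouville's inequality
$\log\abs{\delta}\geq-[K:\bQ]\,h(\delta)$, and the proposition follows.
\end{proof}

\end{document}
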